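\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Uniqueness and sharp existence conditions for solutions describing accumulation in a thin-film flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $(H'''+\xi^2+a)H^3=1$ models the accumulation of a thin film near a stagnation point. Cuesta and Vel\'azquez proved that it has a solution with $H\sim|\xi|^{-2/3}$ at both ends. We show that this solution is unique and non-degenerate. It is the only one that is $o(|\xi|^5)$ at $-\infty$ and $o(\xi^{22})$ at $+\infty$, and both rates are optimal. For the general equation $(H'''+Q(\xi))H^n=1$ with $n\geq1/2$ we give a necessary and sufficient condition on $Q$ for the existence of a bounded solution that matches the outer profile $Q^{-1/n}$, and we prove that no other solution is then bounded. The range $n\geq 1/2$ is sharp, even for $Q=\xi^2+a$. We also prove that the accumulation profile gives a uniformly valid approximation of the steady film as its thickness parameter tends to zero. The proofs rest on a monotone functional of the difference of two solutions.
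\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
This paper is concerned with the positive solutions of
\begin{equation}\label{CVeq}
\left(H'''+\xi^2+a\right)H^3=1\,,\quad a\in\R\,,
\end{equation}
and with the far-field condition
\begin{equation}\label{CVbc}
H\sim|\xi|^{-\frac23}\quad\mbox{as}\quad|\xi|\to\infty\,.
\end{equation}
The problem was derived by Cuesta and Vel\'azquez \cite{CV3}. A steady film of unit flux, driven over a curved substrate by gravity and surface tension, is modelled by
\begin{equation}\label{model}
\left(Q(s)+\varepsilon h'''\right)h^3=1\,.
\end{equation}
Here $s$ is arc-length, $h$ is the height of the film, $Q$ is the tangential driving force and $\varepsilon$ is small. Where $Q$ is positive one expects $h\approx Q^{-1/3}$. Near a double zero of $Q$ the fluid accumulates in a layer of width $\varepsilon^{3/17}$ and height $\varepsilon^{-2/17}$, formally described by (\ref{CVeq})--(\ref{CVbc}).

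The main theorem of \cite{CV2} states that (\ref{CVeq})--(\ref{CVbc}) has a solution for every $a$. It is obtained as a heteroclinic orbit of a four-dimensional system, by a topological argument that does not count the solutions. To our knowledge uniqueness has remained open. Our first result settles it in the optimal growth class. Throughout, solutions are positive and of class $C^3$.

\begin{theorem}\label{Main}
For every $a\in\R$ problem (\ref{CVeq})--(\ref{CVbc}) has exactly one solution $H_a$. Every other solution of (\ref{CVeq}) on $\R$ satisfies at least one of
\begin{equation}\label{growth}
\lim_{\xi\to-\infty}\frac{H(\xi)}{|\xi|^5}=\frac1{60}\,,\qquad
0<\limsup_{\xi\to+\infty}\frac{H(\xi)}{\xi^{22}}<\infty\,.
\end{equation}
Each of these two behaviours occurs for a solution that satisfies (\ref{CVbc}) at the opposite end.
\end{theorem}

We deduce this from a study of
\begin{equation}\label{eq}
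H'''+Q(\xi)=H^{-n}\,,\quad n>0\,,\quad Q\in C(\R)\,,
\end{equation}
which allows for other mobilities and for degenerate stagnation points. We call a solution \emph{matched} at $+\infty$ (or at $-\infty$) if, in that limit,
\begin{equation}\label{match}
QH^n\to1\,,\quad H^{\frac{n-2}3}H'\to0\,,\quad H^{\frac{2n-1}3}H''\to0\,.
\end{equation}
For (\ref{CVeq}) this is the convergence to the critical points used in \cite{CV2}. We call $Q$ \emph{admissible} if
\begin{equation}\label{adm}
\liminf_{|\xi|\to\infty}Q(\xi)>0\quad\mbox{and}\quad
\lim_{|\xi|\to\infty}\ \sup_{|t|\leq1}\left|\frac{Q(\xi+t\ell(\xi))}{Q(\xi)}-1\right|=0\,,
\quad\mbox{where}\quad\ell=Q^{-\frac{n+1}{3n}}\,.
\end{equation}
Nothing is required of the sign or size of $Q$ on bounded sets. Every continuous $Q$ with $Q\sim q_\pm|\xi|^{m_\pm}$ at $\pm\infty$, where $q_\pm>0$ and $m_\pm\geq0$, is admissible. This includes all polynomials of even degree with positive leading coefficient. Rapidly growing functions such as $e^{\xi^2}$ are admissible too.

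\begin{theorem}\label{General}
\begin{enumerate}
\item Let $n\geq1/2$. Equation (\ref{eq}) has a bounded solution on $\R$ that is matched at both ends if and only if $Q$ is admissible.
\item In that case this solution $H_*$ is the only bounded solution on $\R$, and the linearised equation $w'''+nH_*^{-n-1}w=0$ has no bounded solution other than zero.
\item Let $0<n<1/2$ and $Q=\xi^2+a$. If $a$ is sufficiently negative, then no solution of (\ref{eq}) on $\R$ is bounded near $-\infty$.
\end{enumerate}
\end{theorem}

Thus the existence theorem of \cite{CV2} extends to the mobility $H^n$ precisely when $n\geq1/2$. The rates in (\ref{growth}) come from the following classification. We write $A\asymp B$ when $A/B$ lies between two positive constants.

\begin{theorem}\label{Far}
Let $n\geq1/2$ and let $Q$ be admissible.
\begin{enumerate}
\item A solution defined near $-\infty$ is either matched there or satisfies $H(\xi)\sim\frac12\int_\xi^0(x-\xi)^2Q(x)\,dx$.
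\item A solution defined near $+\infty$ is either matched there or unbounded. If $n<2$ it is always matched.
\item Suppose that $Q\asymp\xi^m$ near $+\infty$, with $m\geq0$, and that $H$ is defined but not matched there. Then
\begin{align*}
&0<\limsup_{\xi\to+\infty}\xi^{-\kappa}H(\xi)<\infty\,,\quad\kappa=2+(m+2)\frac{2n-1}{n-2}\,,&&\mbox{if } n>2\,,\\
&0<\limsup_{\xi\to+\infty}\xi^{-3(m+2)}\log H(\xi)<\infty&&\mbox{if } n=2\,.
\end{align*}
\end{enumerate}
\end{theorem}

Uniqueness also allows us to justify the passage from (\ref{model}) to (\ref{CVeq}).

\begin{theorem}\label{Layer}
Let $q\in C(\R)$ be positive for $s\neq0$, with $q(s)/s^2\to1$ as $s\to0$ and with finite positive limits at $\pm\infty$. Let $a\in\R$ and $Q=q+a\varepsilon^{6/17}$. For small $\varepsilon>0$ equation (\ref{model}) has exactly one bounded solution $h_\varepsilon$ on $\R$, and
\[
h_\varepsilon(s)=(1+o(1))\,\varepsilon^{-\frac2{17}}\left(\frac{s^2}{q(s)}\right)^{\frac13}H_a\big(\varepsilon^{-\frac3{17}}s\big)
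\quad\mbox{as}\quad\varepsilon\to0\,,
\]
uniformly in $s\in\R$. At $s=0$ the quotient $s^2/q(s)$ is understood to be $1$.
\end{theorem}

Let us outline the proofs. Since $H^{-n}$ is decreasing in $H$, the difference $w$ of two solutions solves $w'''=-Vw$ with $V>0$. Hence
\begin{equation}\label{Edef}
E=ww''-\tfrac12(w')^2
\end{equation}
is decreasing, whatever $Q$ is. We first construct matched solutions near each end and compare every other solution with them. The eventual sign of $E$ then decides whether that solution is matched or unbounded, and this gives uniqueness.

For existence we glue two matched tails into an approximate solution and solve a boundary value problem on a large interval. The identity for $E'$ bounds the correction independently of the interval. In this way the analysis of large oscillations, which is the most technical part of \cite{CV2}, is not needed to solve (\ref{CVeq})--(\ref{CVbc}). We study such oscillations only for the far-field classification and for exponents $n<2$. The threshold $1/2$ appears because a solution can approach zero at an interior point only like a parabola, while $H^{-n}$ has to remain integrable.

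Section~\ref{sec:prelim} contains an interior estimate, the construction of the tails and the basic properties of $E$. Section~\ref{sec:far} proves Theorem~\ref{Far}(i) and (ii), and Section~\ref{sec:shoot} proves Theorem~\ref{General}(i) and (ii). In Section~\ref{sec:osc} we compute the growth of the oscillations and complete the proofs of Theorems~\ref{Far} and~\ref{Main}. Section~\ref{sec:non} treats $n<1/2$ and Section~\ref{sec:conv} proves Theorem~\ref{Layer}. The passage of a solution close to zero is analysed in Appendix~\ref{sec:bounce}. No result of \cite{CV} or \cite{CV2} is used in the proofs.

We close with the origin of the tools. The functional (\ref{Edef}) is classical for linear third order equations, see \cite{Lazer}. It was used to prove uniqueness of source-type thin-film profiles in \cite{BPW} and \cite[Section~5]{BGK}. Deducing positivity from an integral bound on a negative power goes back to \cite{BF}. The change of variables in Lemma~\ref{tails} and the idea of shooting backwards are adapted from \cite{CV2}. The alternation of large humps and thin bouncing regions was found formally in \cite{WJ} and established in \cite{CV} for $Q=1$ and $n=3$. For autonomous equations of this type see also \cite{BHP}, which discusses when solutions can reach zero, and \cite{BP}.

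\section{Preliminaries}\label{sec:prelim}
The letters $C$ and $c$ denote positive constants that may change from line to line. A solution of (\ref{eq}) that stays away from zero on a bounded interval has a bounded third derivative there, and so can be continued beyond it.

\subsection{An interior estimate}
We use two elementary facts. On a compact interval $J$,
\begin{equation}\label{interp}
\|v\|_{C^2(J)}\leq C_J\left(\|v\|_{L^1(J)}+\|v'''\|_{L^1(J)}\right),
\end{equation}
as one sees by subtracting a Taylor polynomial of degree two. Also, if $v''\geq b>0$ on $J$ and $v$ attains its minimum over $J$ at $x_J$, then
\begin{equation}\label{parab}
v(x)\geq v(x_J)+\tfrac b2(x-x_J)^2\quad\mbox{on}\quad J\,.
\end{equation}

\begin{lemma}\label{interior}
Let $J$ be a compact subinterval of a bounded open interval $I$. Suppose that $H>0$ and $H'''+Q=\delta H^{-n}$ on $I$, with $\delta>0$ and $\|H\|_{L^1(I)}+\|Q\|_{L^1(I)}\leq A$. Then $\|H\|_{C^2(J)}\leq C(I,J)A$. If $\delta=1$ and $n\geq1/2$, then also $H\geq c(I,J,A,n)>0$ on $J$.
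\end{lemma}

\begin{proof}
Let $J'\subset I$ be the closed $d$-neighbourhood of $J$, with $d$ small. Take $\chi\in C_c^\infty(I)$ with $\chi\geq0$ and $\chi=1$ on $J'$. Then
\[
\delta\int\chi H^{-n}=\int\chi Q-\int\chi'''H\leq CA\,.
\]
Hence $\|H'''\|_{L^1(J')}\leq CA$, and (\ref{interp}) gives $\|H\|_{C^2(J')}\leq CA$. For $x\in J$ and $0\leq t\leq d$ it follows that $H(x+t)\leq H(x+t)+H(x-t)\leq2H(x)+CAt^2$. If $\delta=1$ we obtain
\[
\int_0^d\left(2H(x)+CAt^2\right)^{-n}dt\leq CA\,.
\]
For $n\geq1/2$ the left-hand side tends to infinity as $H(x)\to0$.
\end{proof}

\subsection{Existence of matched solutions on half-lines}

\begin{lemma}\label{tails}
Let $Q$ be admissible. For large $X$, equation (\ref{eq}) has infinitely many solutions on $[X,\infty)$ that are matched at $+\infty$, and infinitely many on $(-\infty,-X]$ that are matched at $-\infty$.
\end{lemma}

\begin{proof}
We work at $+\infty$ and begin by smoothing $\ell$. Take $x_0$ large and let $x_{k+1}=x_k+\ell(x_k)$. Then $x_k\to\infty$, because $\ell$ is positive and continuous. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$, and set
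\[
\Lambda(x_k+t\ell(x_k))=\ell(x_k)+\big(\ell(x_{k+1})-\ell(x_k)\big)\chi(t)\,,\quad0\leq t\leq1\,.
\]
By (\ref{adm}), $\Lambda$ is bounded, $\Lambda/\ell\to1$, and $\Lambda^{j-1}\Lambda^{(j)}\to0$ for $j=1,2,3$. Put
\[
g=\Lambda^{\frac3{n+1}}\,,\quad\tau=\int_{x_0}^\xi\frac{dx}{\Lambda(x)}\,,\quad H(\xi)=g(\xi)(1+\phi(\tau))\,.
\]
For $j=1,2,3$ the function $g^{-1}\Lambda^jH^{(j)}-\phi^{(j)}$ is a linear combination of $1+\phi$ and its derivatives of order less than $j$, with coefficients that tend to zero. Moreover $g^{-1}\Lambda^3=g^n$ and $g^nQ\to1$. Thus (\ref{eq}) becomes
\[
\phi'''+n\phi=F[\phi]:=(1+\phi)^{-n}-1+n\phi+b+b_0\phi+b_1\phi'+b_2\phi''\,,
\]
where $b$ and the $b_j$ are continuous and tend to zero as $\tau\to\infty$. The solution $H$ is matched if $\phi,\phi',\phi''\to0$.

The polynomial $z^3+n$ has roots on both sides of the imaginary axis and none on it. So $d^3/d\tau^3+n$ has a fundamental solution $\mathcal K$ with $\mathcal K,\mathcal K',\mathcal K''\in L^1(\R)$. Let $Y$ be the space of $C^2$ functions on $[T,\infty)$ that tend to zero together with two derivatives. Let $\phi_0\in Y$ solve $\phi_0'''+n\phi_0=0$ and consider the map
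\[
\phi\mapsto\phi_0+\int_T^\infty\mathcal K(\cdot-s)F[\phi](s)\,ds\,.
\]
Choose first a small radius $r_0$ and then a large $T$. If $\|\phi_0\|_{C^2}\leq r_0/2$, the map is a contraction of the ball of radius $r_0$ in $Y$. Different choices of $\phi_0$ give different fixed points. The argument at $-\infty$ is the same.
\end{proof}

\subsection{The difference of two solutions}\label{sec:diff}
Let $Q$ be admissible and let $G$ be a solution on a closed half-line, matched at its infinite end. Then $G$ is bounded. The local length scale
\[
\lambda=G^{\frac{n+1}3}
\]
is bounded as well, and $\lambda'\to0$ by (\ref{match}). By a \emph{deviation} we mean either a difference $w=H-G$, where $H$ solves (\ref{eq}), or a solution of the equation linearised at $G$. In both cases
\[
w'''=-Vw\,,\quad\mbox{with}\quad V=n\int_0^1(G+sw)^{-n-1}ds\quad\mbox{or}\quad V=nG^{-n-1}\,,
\]
respectively. With $c_0=n(1+\sup G)^{-n-1}$ we have
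\begin{equation}\label{Vprop}
V\leq nG^{-n-1}\ \mbox{ if } w\geq0\,,\qquad V\geq nG^{-n-1}\ \mbox{ if } w\leq0\,,\qquad V|w|\geq c_0\min\{|w|,1\}\,.
\end{equation}
For any $C^3$ function $w$ the functional (\ref{Edef}) satisfies
\begin{equation}\label{Eid}
E'=ww'''\,,\qquad(w^2)''=2E+3(w')^2\,,\qquad\big(\sqrt{|w|}\,\big)''=\frac E{2|w|^{3/2}}\quad\mbox{where } w\neq0\,.
\end{equation}
A non-trivial deviation has isolated zeros and $E'=-Vw^2$. Its functional is therefore strictly decreasing.

Where $E<0$, the zeros of $w$ are simple, and $|w'|=\sqrt{-2E}$ increases from each zero to the next. An \emph{arch} is a closed interval between consecutive zeros on which $E<0$. It is positive or negative according to the sign of $w$.

\begin{lemma}\label{arch}
Let $[x_1,x_2]$ be an arch and let $v$ be the restriction of $|w|$ to it. Then $v''$ is decreasing, $v''(x_2)<0$, $|v'(x_2)|\geq\max v'$, and
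\begin{equation}\label{archlow}
v(x)\geq v'(x_1)\frac{(x-x_1)(x_2-x)}{x_2-x_1}\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $v'''=-Vv<0$ inside the arch, and $v''$ is negative somewhere. This gives the first two claims. At a point where $v'$ is maximal, either $v$ or $v''$ vanishes, so $E=-(v')^2/2$ there. The third claim follows because $E$ decreases. Finally, the right-hand side of (\ref{archlow}) is the Hermite interpolant of $v$ at $x_1,x_1,x_2$. The remainder is $v'''(\zeta)(x-x_1)^2(x-x_2)/6\geq0$, for some $\zeta$ in the arch.
\end{proof}

The \emph{local variables at $x$} are defined by $\xi=x+t\lambda(x)$ and
\[
\big(\Phi,\tilde G,\tilde w\big)(t)=\frac{(H,G,w)(\xi)}{G(x)}\,,\quad\tilde Q(t)=G(x)^nQ(\xi)\,,\quad\tilde V(t)=G(x)^{n+1}V(\xi)\,.
\]
They satisfy $\Phi'''+\tilde Q=\Phi^{-n}$ and $\tilde w'''=-\tilde V\tilde w$. Since $G$ is matched and $\lambda'\to0$,
\begin{equation}\label{loclim}
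\|\tilde G-1\|_{C^2[-4,4]}+\|\tilde Q-1\|_{C[-4,4]}\to0\quad\mbox{as}\quad|x|\to\infty\,.
\end{equation}
We say that $x$ is \emph{far} if, on $[-4,4]$, the functions $\tilde G$, $\tilde G^{n+1}$ and $\tilde Q$ take values in $[1/2,2]$, and $|\tilde G'|,|\tilde G''|\leq1$. The size of $E$ in local variables is
\[
\mu=\frac{\lambda^2}{G^2}|E|=G^{\frac{2(n-2)}3}|E|\,.
\]

\section{Analysis of the far-field behaviours}\label{sec:far}
In this section $n\geq1/2$, $Q$ is admissible and $G$ is matched at the end under consideration. The sign of $E$ determines the behaviour there, as follows.

\begin{proposition}\label{sign}
Let $w$ be a non-trivial deviation defined near that end.
\begin{enumerate}
\item If $E>0$ near $-\infty$, then $|w|\to\infty$.
\item If $E<0$ near $+\infty$, then $w$ is unbounded and has infinitely many zeros.
\item If $w=H-G$, and $E<0$ near $-\infty$ or $E>0$ near $+\infty$, then $H$ is matched at that end.
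\item If $w=H-G$ and $E<0$ near $+\infty$, then $\mu\to\infty$ and $n\geq2$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first says that each oscillation increases the slope by a fixed factor.

\begin{lemma}\label{slope}
There is $\theta_0=\theta_0(n)>0$ with the following property. If $[y,z]$ is a negative arch, $[z,y']$ is a positive arch and $z$ is far, then $|w'(y')|\geq(1+\theta_0)w'(z)$.
\end{lemma}

\begin{proof}
Use local variables at $z$ and let $u=\tilde w/\tilde w'(0)$, so that $u(0)=0$ and $u'(0)=1$. By (\ref{Vprop}), for $|t|\leq1$ we have $\tilde V\geq n/2$ on the negative arch and $\tilde V\leq2n$ on the positive one.

We claim that $u''(0)\geq\beta_0:=\min\{1/2,n/8\}$. Suppose not. Since $u''$ increases on the negative arch, $u'\geq1/2$ on the part of that arch lying in $[-1,0]$. Hence the arch contains $[-1,0]$ and $u(t)\leq t/2$ there. This gives $u''(-1)\leq u''(0)-n/8<0$. So $u''<0$ on the rest of the arch, and $u'\geq1/2$ on all of it. This contradicts Rolle's theorem.

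Let $t_0=(\beta_0/(2n))^{1/2}\leq1/4$, and suppose that $u'\leq2$ on the positive arch. On its part in $[0,t_0]$ we have $u\leq2t$, hence $u''\geq\beta_0-2nt^2\geq0$. So the arch contains $[0,t_0]$ and $u'(t_0)\geq1+\theta_0$, where $\theta_0=\frac23\beta_0t_0<1$. In all cases, then, $\max u'\geq1+\theta_0$ on the positive arch, and Lemma~\ref{arch} completes the proof.
\end{proof}

The second lemma says that $\mu$, once bounded, contracts in the direction in which $|E|$ decreases.

\begin{lemma}\label{step}
Let $P>0$. There are $\theta\in(0,1)$ and $C$, depending only on $P$ and $n$, and a number $X$, depending also on the rate in (\ref{loclim}), with the following property. Let $\sigma=\pm1$ and $|x|\geq X$. Suppose that $w=H-G$ is defined and $\sigma E\geq0$ between $x$ and $x+4\sigma\lambda(x)$, and that $\mu(x)\leq P$. Then, in local variables at $x$,
\begin{equation}\label{contr}
\|\tilde w\|^2_{C^2(\sigma[1,3])}\leq C\mu(x)\quad\mbox{and}\quad\mu(x+3\sigma\lambda(x))\leq(1-\theta)\mu(x)\,.
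\end{equation}
\end{lemma}

\begin{proof}
Let $e(t)$ be the value of $|\tilde w\tilde w''-\frac12(\tilde w')^2|$ at $\sigma t$. For $0\leq t\leq4$,
\[
0\leq e(t)=\mu(x)-\int_{\sigma[0,t]}\tilde V\tilde w^2\,.
\]
For far $x$ we have $\tilde V\tilde w^2=(\Phi-\tilde G)(\tilde G^{-n}-\Phi^{-n})\geq c\Phi-C$. So $\Phi$ is bounded in $L^1(\sigma[0,4])$ in terms of $P$ and $n$. Lemma~\ref{interior} gives $c\leq\Phi\leq C$, hence $c\leq\tilde V\leq C$, on $\sigma[1,3]$. By (\ref{interp}),
\[
e(3)\leq C\|\tilde w\|^2_{C^2(\sigma[1,3])}\leq C\int_{\sigma[1,3]}\tilde V\tilde w^2\leq C\big(\mu(x)-e(3)\big)\,.
\]
This proves the first estimate and gives $e(3)\leq(1-2\theta)\mu(x)$ for some $\theta>0$. The second estimate follows from (\ref{loclim}), because $\mu(x+3\sigma\lambda(x))=\tilde G(3\sigma)^{2(n-2)/3}e(3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sign}]
Write $v=|w|$.

(i) Near $-\infty$ we have $(w^2)''\geq2E\geq c$, so $w^2\to\infty$.

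(ii) Suppose that $w$ has no zeros near $+\infty$. By (\ref{Eid}), $\sqrt v$ is positive and concave there, hence non-decreasing. Then (\ref{Vprop}) gives $v'''\leq-c$, which is incompatible with $v>0$. So there are consecutive zeros $x_j\to\infty$. The slopes $|w'(x_j)|$ increase, and by Lemma~\ref{slope} they gain a factor $1+\theta_0$ at every second step. Thus $\sum_j|w'(x_j)|^{-1}<\infty$. On the other hand, (\ref{archlow}) gives
\[
x_{j+1}-x_j\leq\frac4{|w'(x_j)|}\max_{[x_j,x_{j+1}]}v\,.
\]
The sum of the left-hand sides diverges, so $v$ is unbounded.

(iii) We first show that $\liminf\mu<\infty$ at the end in question. Since $|E|$ decreases towards that end and $G$ is bounded, this is clear for $n\geq2$. Let $n<2$.

At $+\infty$ the inequality $E>0$ gives $v>0$ and $v''>0$. As $v'''=-Vv$, the function $Vv=G^{-n}|1-(1+w/G)^{-n}|$ is integrable. Hence $\liminf v/G=0$, and the convex function $v$ is decreasing. Take $x$ large with $v(x)\leq G(x)$, and let $x'=x+\lambda(x)$. Taylor's formula at $x'$ gives $v(x)\geq v''(x')\lambda(x)^2/2$. Therefore $E(x')\leq v(x')v''(x')\leq2G(x)^2/\lambda(x)^2$, and $\liminf\mu\leq2$.

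At $-\infty$ the function $w$ has infinitely many zeros. Otherwise the concavity of $\sqrt v$ would give $v\geq c$, hence $E'\leq-c$, near $-\infty$, contrary to $E<0$. At the right endpoint of every far positive arch, Lemma~\ref{bounce} gives $\mu\leq p_0^2/2$, since $n<2$.

Now fix $P>\liminf\mu$ and iterate Lemma~\ref{step} towards the end, starting from a distant point where $\mu\leq P$. The iterates tend to infinity, and $\mu$ tends to zero along them. Between consecutive iterates $|E|$ is monotone and $G$ varies by a bounded factor, so $\mu\to0$. The first estimate in (\ref{contr}), together with (\ref{loclim}), now shows that $H$ is matched.

(iv) Suppose that $\mu\leq P$ at arbitrarily large points. Take $X$ as in Lemma~\ref{step}, and so large that $E<0$ on $[X-4\sup\lambda,\infty)$. From each of those points iterate the lemma with $\sigma=-1$ until the iterate falls below $X$. The number of steps can be made arbitrarily large, so $\mu$ takes arbitrarily small values on $[X-3\sup\lambda,X]$. This is impossible, since $\mu$ is positive and continuous there. Hence $\mu\to\infty$, and Lemma~\ref{bounce}, applied to a distant positive arch, gives $n\geq2$.
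\end{proof}

\begin{proof}[Proof of Theorem~\ref{Far}(i) and (ii)]
Take $G$ from Lemma~\ref{tails}. If $H\neq G$, then $E$ has a fixed strict sign near the end, and Proposition~\ref{sign} applies. This gives (ii). If $H$ is not matched at $-\infty$, then $|H-G|\to\infty$, so $H\to\infty$ and $H'''=-(1+o(1))Q$. Three integrations give (i).
\end{proof}

\section{Shooting argument}\label{sec:shoot}
We now show that a bounded approximate solution can be corrected to an exact one, however large its error is on a compact set.

\begin{proposition}\label{correct}
Let $n\geq1/2$ and $\rho>0$. Let $G\in C^3(\R)$ be positive and bounded. Suppose that $r=G^{-n}-G'''-Q$ vanishes outside $[-X,X]$ and that $\|r\|_{L^1}\leq\rho$. Then (\ref{eq}) has a solution $H$ on $\R$ such that $w=H-G$ satisfies
\[
|w|+|E|\leq C(n,\rho,\sup G)\,,\qquad\pm E\geq0\quad\mbox{for}\quad\pm\xi\geq X\,.
\]
\end{proposition}

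The first step is a boundary value problem on a finite interval.

\begin{lemma}\label{bvp}
For every $R>0$ there is a solution of (\ref{eq}) on $[-R,R]$ with $H(\pm R)=G(\pm R)$ and $H'(R)=G'(R)$.
\end{lemma}

\begin{proof}
Let $H_\nu$ be the solution with $(H,H',H'')=(G(R),G'(R),\nu)$ at $R$. Let $\mathcal U$ be the set of $\nu$ for which $H_\nu$ exists on $[-R,R]$ and $H_\nu(-R)>G(-R)$. This set is open.

Moving to the left from $R$, we have $H_\nu''\geq\nu-C$ for as long as $H_\nu\geq G(R)/2$, and then
\[
H_\nu(\xi)\geq G(R)-|G'(R)|(R-\xi)+\tfrac12(\nu-C)(R-\xi)^2\,.
\]
It follows that $\mathcal U$ contains all large $\nu$. On the other hand, $H_\nu'''\geq-Q$ gives
\begin{equation}\label{semi}
H_\nu''\leq\nu+\|Q\|_{L^1(-R,R)}\,,
\end{equation}
so $\mathcal U$ is bounded below.

Let $\nu_k\in\mathcal U$ tend to $\nu_*=\inf\mathcal U$. By (\ref{semi}), both $H_{\nu_k}''$ and $H_{\nu_k}$ are uniformly bounded above. Comparison with the chord over $[-R,-R+2d]$ gives $H_{\nu_k}\geq G(-R)/2-Cd^2$ on $[-R,-R+d]$, and a similar bound holds near $R$. Fixing $d$ small and using Lemma~\ref{interior} on the remaining interval, we find $H_{\nu_k}\geq c$ on $[-R,R]$. Hence $H_{\nu_*}$ exists on $[-R,R]$ and $H_{\nu_*}(-R)\geq G(-R)$. Equality holds because $\nu_*\notin\mathcal U$.
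\end{proof}

\begin{proof}[Proof of Proposition~\ref{correct}]
Let $R>X$, let $H$ be given by Lemma~\ref{bvp}, and put $M=\max_{[-R,R]}|w|$. We have $w'''=-Vw+r$, where $V$ is given by the same integral as before and satisfies (\ref{Vprop}). Thus $E'=-Vw^2+rw$. The boundary conditions give $E(-R)\leq0=E(R)$. Consequently $\pm E\geq0$ for $X\leq\pm\xi\leq R$, and
\begin{equation}\label{diss}
\int_{-R}^RVw^2\leq\rho M\,,\qquad-\rho M\leq E(\xi)=\int_\xi^R(Vw^2-rw)\leq2\rho M\,.
\end{equation}

Suppose that $M\geq4$. The maximum is attained at an interior point $\xi_0$, where $w'=0$. By (\ref{Eid}) and (\ref{diss}), $(\sqrt{|w|})''\geq-4\rho/\sqrt M$ for as long as $|w|\geq M/4$. It follows that
\[
|w(\xi)|\geq M/4\quad\mbox{for}\quad|\xi-\xi_0|\leq\tfrac12\sqrt{M/\rho}\,.
\]
This interval lies in $(-R,R)$ because $w(\pm R)=0$. On it $Vw^2\geq c_0M/4$, so (\ref{diss}) gives $\frac14c_0M\sqrt{M/\rho}\leq\rho M$. We conclude that
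\[
M\leq\max\{4,\,16\rho^3/c_0^2\}\,.
\]

This bound does not depend on $R$. By Lemma~\ref{interior} and the equation, the solutions are locally bounded in $C^3$ and locally bounded away from zero. A subsequence converges as $R\to\infty$ to a solution with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}(i) and (ii)]
Let $Q$ be admissible. Join two tails from Lemma~\ref{tails} into a positive function $G\in C^3(\R)$. Proposition~\ref{correct} gives a bounded solution $H_*$, which is matched at both ends by Theorem~\ref{Far}(i) and (ii).

Conversely, let $H$ be bounded and matched at both ends. Then $Q\sim H^{-n}$, which gives the first condition in (\ref{adm}). The bounded function $H^{(n+1)/3}$ is asymptotic to $\ell$ and its derivative tends to zero, which gives the second.

For (ii), let $w$ be a non-trivial deviation from $H_*$ on $\R$. Since $E$ is strictly decreasing, it is positive near $-\infty$ or negative near $+\infty$. By Proposition~\ref{sign}(i) and (ii), $w$ is unbounded.
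\end{proof}

\section{Oscillatory solutions}\label{sec:osc}
\subsection{The size of the oscillations}
Let $Q$ and $H$ be as in Theorem~\ref{Far}(iii), and let $G$ be matched at $+\infty$. Then $G\asymp\xi^{-m/n}$. In particular $G(\xi')\leq CG(\xi)$ and $\lambda(\xi')\leq C\lambda(\xi)$ for $\xi'\geq\xi$.

By Proposition~\ref{sign}, $n\geq2$, $\mu\to\infty$, and a neighbourhood of $+\infty$ is divided into negative arches $[y_k,z_k]$ and positive arches $[z_k,y_{k+1}]$ of $w=H-G$. Write $G_k=G(y_k)$, $\lambda_k=\lambda(y_k)$ and
\[
K_k=|w'(y_k)|\,,\quad B_k=w''(z_k)\,,\quad L_k=y_{k+1}-z_k\,,\quad p_k=\frac{\lambda_kK_k}{G_k}\,,\quad\beta_k=\frac{\lambda_k^2B_k}{G_k}\,.
\]
We have $p_k^2=2\mu(y_k)\to\infty$. For large $k$, Lemma~\ref{bounce} gives $z_k-y_k\leq\lambda_k$ and
\begin{equation}\label{betap}
\beta_k\asymp p_k^{\frac{2n-1}{n-2}}\quad\mbox{if } n>2\,,\qquad\log\beta_k\asymp p_k^3\quad\mbox{if } n=2\,.
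\end{equation}
In both cases $\beta_k/p_k\to\infty$. The next lemma describes the positive arches.

\begin{lemma}\label{hump}
As $k\to\infty$ we have $L_k/\lambda_k\to\infty$, $B_k\asymp L_ky_{k+1}^m$ and $K_{k+1}\asymp L_k^2y_{k+1}^m$.
\end{lemma}

\begin{proof}
Write $L=L_k$, $A=w'(z_k)$ and $F(u)=-w'''(z_k+u)$. On the positive arch $F=G^{-n}-H^{-n}$ lies between $0$ and $G^{-n}$. On the negative arch $w''\leq B_k$ and $w'$ has a zero, so $K_k\leq A\leq B_k\lambda_k$. Since $w$ vanishes at $z_k$ and at $z_k+L$, integration by parts gives
\begin{equation}\label{moments}
B_kL^2+2AL=\int_0^L(L-u)^2F\,du\,,\qquad K_{k+1}=A+\frac1L\int_0^Lu(L-u)F\,du\,.
\end{equation}
If $L\leq C\lambda_k$ along a subsequence, the first identity gives $B_k\leq C\lambda_kG_k^{-n}=CG_k/\lambda_k^2$, contrary to $\beta_k\to\infty$. Hence $L/\lambda_k\to\infty$, and $A\leq B_kL$ for large $k$.

On the middle half of the positive arch, (\ref{archlow}) gives
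\[
w\geq\tfrac3{16}K_kL=\tfrac3{16}\,p_kG_k\frac L{\lambda_k}\geq G\,.
\]
So $F\geq(1-2^{-n})G^{-n}\geq cy_{k+1}^m$ there, while $F\leq Cy_{k+1}^m$ on the whole arch. Inserting these bounds into (\ref{moments}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Far}(iii)]
By Lemma~\ref{hump}, $K_k\asymp L_{k-1}B_{k-1}$. Since $B_k=\beta_kK_k/(p_k\lambda_k)$, we obtain
\[
\frac{L_ky_{k+1}^m}{L_{k-1}y_k^m}\asymp\frac{B_k}{B_{k-1}}\asymp\frac{\beta_k}{p_k}\,\frac{L_{k-1}}{\lambda_k}\to\infty\,.
\]
If $L_k\leq CL_{k-1}$ along a subsequence, then also $y_{k+1}\leq Cy_k$, and the left-hand side would be bounded. Therefore $L_k/L_{k-1}\to\infty$. As $y_{k+1}-y_k=L_k+O(1)$, this gives $y_{k+1}\sim L_k$ and $y_{k+1}/y_k\to\infty$. Hence
\[
K_k\asymp y_k^{m+2}\,,\qquad B_k\asymp y_{k+1}^{m+1}\,.
\]
If $n>2$, the powers of $G_k$ in (\ref{betap}) cancel, and $B_k\asymp K_k^{(2n-1)/(n-2)}\asymp y_k^{\kappa-2}$. If $n=2$, then $\lambda=G$ and $p_k=K_k$, so $\log B_k=\log\beta_k-\log G_k\asymp y_k^{3(m+2)}$.

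On $[y_k,y_{k+1}]$ we have $w''\leq B_k$. Since $w(y_k)=0>w'(y_k)$, it follows that $w(\xi)\leq B_k\xi^2/2$ there. This gives the upper bounds. For the lower bounds, note that $2z_k<y_{k+1}$ for large $k$. Taylor's formula at $z_k$ then gives
\[
w(2z_k)\geq\tfrac12B_kz_k^2-Cz_k^{m+3}\geq\tfrac14B_kz_k^2\,,
\]
and $z_k\sim y_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
It remains to show that both unbounded behaviours occur.

\begin{lemma}\label{occur}
Let $n\geq2$ and let $Q$ be admissible. For each of the two ends there is a solution $H\neq H_*$ on $\R$ that is matched at that end.
\end{lemma}

\begin{proof}
For the end $-\infty$, by Lemma~\ref{tails} it suffices to show that every solution can be continued indefinitely to the right. Suppose that its maximal interval ends at $b<\infty$. Since $H'''\geq-Q$, the functions $H''$ and $H'$ are bounded below near $b$. So $H$ has a limit in $[0,\infty]$, which must be $0$. Then $H\leq C(b-\xi)$, and $H'''\geq c(b-\xi)^{-2}$ near $b$. This gives $H'\to+\infty$, which is impossible for a positive function that tends to zero.

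For the end $+\infty$, let $R>1$ and consider the solution $H=H_*+w$ with $w(R)=w'(R)=0$ and $w''(R)=\nu\geq0$. The inequalities $w\geq0$, $w'\leq0$ and $w''\geq\nu$ persist to the left, so $H$ exists on $(-\infty,R]$. The value $w(0)$ is continuous in $\nu$, vanishes for $\nu=0$ and is at least $\nu R^2/2$. Choose $\nu$ with $w(0)=1$. Then $0\leq w\leq1$ on $[0,R]$, and $|w'''|\leq H_*^{-n}$ on $(-\infty,R]$. By (\ref{interp}) we can let $R\to\infty$ along a subsequence. The limit is a solution on $\R$ with $H(0)=H_*(0)+1$. It is bounded near $+\infty$, hence matched there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The function $Q=\xi^2+a$ is admissible, and a solution satisfying (\ref{CVbc}) is bounded. So Theorem~\ref{General} gives existence and uniqueness. Any other solution on $\R$ fails to be matched at some end. Theorem~\ref{Far} with $n=3$ and $m=2$ then gives (\ref{growth}), because $\kappa=22$ and $\frac12\int_\xi^0(x-\xi)^2x^2dx=|\xi|^5/60$. The last assertion follows from Lemma~\ref{occur}.
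\end{proof}

\section{Non-existence for $n<1/2$}\label{sec:non}
In this section $0<n<1/2$. If $H>0$ and $H''\geq b>0$ on a compact interval $J$, then (\ref{parab}) gives
\begin{equation}\label{weak}
\int_JH^{-n}\leq C(n)\,b^{-n}|J|^{1-2n}\,.
\end{equation}
So a solution gains only a limited amount of curvature by passing close to zero. This leads to a universal bound.

\begin{lemma}\label{universal}
Suppose that $Q\geq1$ on $(-\infty,\xi_0]$ and that $H$ is a bounded solution there. Then $H$, $H'$ and $H''$ are bounded above on $(-\infty,\xi_0]$ by a constant that depends only on $n$.
\end{lemma}

\begin{proof}
Let $M=\sup H$ and $b=M^{(1-2n)/3}$. If $H''\geq b$ on $J$, then $|J|\leq2\sqrt{2M/b}$ by (\ref{parab}), and (\ref{weak}) gives $\int_JH^{-n}\leq Cb$. Every point with $H''>b$ is the right endpoint of such an interval with $H''=b$ at its left endpoint. Since $H'''\leq H^{-n}$, we obtain $H''\leq A:=Cb$ everywhere. The positivity of $H$ to the left of each point then gives $H'\leq\sqrt{2AH}$.

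Let $h_0=2^{1/n}$. Where $H\geq h_0$ we have $H'''\leq-1/2$. This cannot hold on a half-line, since $H$ is bounded. So every point with $H>h_0$ has the form $y+t$, where $t>0$, $H(y)=h_0$ and $H\geq h_0$ on $[y,y+t]$. Then
\[
H(y+t)\leq h_0+\sqrt{2Ah_0}\,t+\tfrac12At^2-\tfrac1{12}t^3\leq C(1+A^3)\,.
\]
Thus $M\leq C(1+M^{1-2n})$. This bounds $M$, and with it $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}(iii)]
Suppose that such solutions exist for $a=-k^2$, along a sequence $k\to\infty$. The functions $h_k(x)=k^{-5}H(kx)$ solve
\[
h_k'''=1-x^2+\delta_kh_k^{-n}\,,\quad\delta_k=k^{-2-5n}\to0\,.
\]
By Lemma~\ref{universal}, $h_k$, $h_k'$ and $h_k''$ are at most $Ck^{-3}$ for $x\leq-1-1/k$. On an interval $J$ where $h_k''\geq1$, the increase of $h_k''$ is at most $|J|+C\delta_k|J|^{1-2n}$, by (\ref{weak}). Hence $h_k''$ and $h_k$ are locally bounded above, uniformly in $k$.

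By Lemma~\ref{interior}, a subsequence converges in $C^1_{\rm loc}(\R)$ to a function $h\geq0$ that vanishes on $(-\infty,-1]$. It satisfies $h'''\geq1-x^2$ in the sense of measures, with equality where $h>0$. Three integrations give
\[
h(x)\geq\tfrac1{60}(x+1)^4(4-x)\quad\mbox{for}\quad x\geq-1\,.
\]
So $\{h>0\}$ has a component $(-1,x_1)$ with $x_1\geq4$. Since $h(-1)=h'(-1)=0$, on this component
\[
h(x)=(x+1)^2\left(\alpha+\tfrac1{60}(x+1)^2(4-x)\right)
\]
for a constant $\alpha$. The second factor tends to $-\infty$ and has a negative derivative for $x\geq4$. Hence $x_1$ is finite, $h(x_1)=0$ and $h'(x_1)<0$. This is impossible for a non-negative $C^1$ function.
\end{proof}

\section{Convergence to the accumulation profile}\label{sec:conv}
The estimates of the previous sections depend on $Q$ only through local bounds and the rates in (\ref{adm}). We use this to prove the last theorem.

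\medskip
\begin{proof}[Proof of Theorem~\ref{Layer}]
Put $\eta=\varepsilon^{3/17}$, $s=\eta\xi$ and $h=\eta^{-2/3}H$. Then (\ref{model}) becomes (\ref{eq}) with $n=3$ and
\[
Q_\eta(\xi)=\eta^{-2}q(\eta\xi)+a\,.
\]
As $\eta\to0$, $Q_\eta\to\xi^2+a$ locally uniformly. Moreover,
\begin{equation}\label{Qeta}
c\min\{\xi^2,\eta^{-2}\}\leq Q_\eta-a\leq C\xi^2\,.
\end{equation}
For small $\eta$ and large $|\xi|$ we thus have $Q_\eta\geq1+|a|$ and $c|\xi|^{-8/9}\leq\ell_\eta\leq1$. The functions $y\mapsto\log q(\pm e^y)$ are uniformly continuous on $\R$, so (\ref{adm}) holds uniformly for small $\eta$. In particular, Theorem~\ref{General} gives a unique bounded solution $H_\eta$.

We claim that $H_\eta$ is matched uniformly in $\eta$. In the proof of Lemma~\ref{tails}, the bounds on $\ell_\eta$ show that the limits $|\tau|\to\infty$ and $|\xi|\to\infty$ are equivalent uniformly in $\eta$. The coefficients $b$ and $b_j$ tend to zero uniformly. We may therefore run the contraction with $\phi_0=0$ in the space of bounded families $(\phi_\eta)$ that tend to zero, together with two derivatives, uniformly in $\eta$. This gives solutions $G_\eta$ on a common set $|\xi|\geq X$ for which (\ref{match}) and (\ref{loclim}) hold uniformly.

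Join these tails to the constant $1$ by a fixed cut-off on $X\leq|\xi|\leq X+1$. The resulting functions, and the $L^1$ norms of their errors $r$, are bounded uniformly in $\eta$. The solution given by Proposition~\ref{correct} is bounded, so it is $H_\eta$. Hence $H_\eta\leq C$. For $\pm\xi\geq X+1$ we also have $\pm E\geq0$ and $\mu=G_\eta^{2/3}|E|\leq P$, with $C$ and $P$ independent of $\eta$. Iterating Lemma~\ref{step}, whose steps have bounded length, gives $\mu(\xi)\leq Ce^{-c|\xi|}$. The first estimate in (\ref{contr}) now proves the claim.

By Lemma~\ref{interior}, every sequence $\eta\to0$ has a subsequence along which $H_\eta$ converges locally uniformly to a bounded solution of (\ref{CVeq}). That solution is $H_a$, so the whole family converges to $H_a$. The assertion of the theorem is that
\[
\frac{q(\eta\xi)}{(\eta\xi)^2}\,\frac{H_\eta(\xi)^3}{H_a(\xi)^3}\to1\quad\mbox{uniformly in}\quad\xi\in\R\,.
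\]
On bounded sets this has just been proved. For $\xi\neq0$ the expression equals $(1-a/Q_\eta)\,Q_\eta H_\eta^3/(\xi^2H_a^3)$. By (\ref{Qeta}) and the claim, it is as close to $1$ as we wish once $|\xi|$ is large and $\eta$ is small.
\end{proof}

\appendix
\section{Analysis of the bouncing region}\label{sec:bounce}
We use the notation of Section~\ref{sec:diff}, and nothing from the later sections. The following lemma describes a solution that crosses $G$ downwards with a large slope.

\begin{lemma}\label{bounce}
There is $p_0=p_0(n)$ with the following property. Let $y$ be a far point that is the right endpoint of a positive arch of $w=H-G$. Suppose that $H$ is defined on $[y-\lambda(y),y+\lambda(y)]$ and that $p=\lambda(y)|w'(y)|/G(y)\geq p_0$. Then $n\geq2$, and $w$ has a next zero $z<y+\lambda(y)$. Moreover, $\beta=\lambda(y)^2w''(z)/G(y)$ satisfies
\[
\beta\asymp p^{\frac{2n-1}{n-2}}\quad\mbox{if } n>2\,,\qquad\log\beta\asymp p^3\quad\mbox{if } n=2\,,
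\]
with constants that depend only on $n$.
\end{lemma}

\begin{proof}
We work in local variables at $y$ and take $p$ large throughout. Since $y$ is far, Lemma~\ref{arch} gives
\[
\Phi(0)=1\,,\quad|\Phi'(0)+p|\leq1\,,\quad\Phi''(0)\leq1\,,\quad\Phi^{-n}-2\leq\Phi'''\leq\Phi^{-n}\ \mbox{ on }[-1,1]\,.
\]
Taylor's formula and $\Phi(-1)>0$ give $\Phi''(0)\geq-2p-5$. Define
\[
\mathcal I(d)=\int_d^1\int_u^1s^{-n}\,ds\,du\,.
\]

\emph{The descent.} Since $\Phi>0$, there is a first time $t_1\leq2/p$ at which $\Phi'=-p/2$. On $[0,t_1]$ we can use $\Phi$ as the variable of integration. This gives
\[
\Phi''(t)\leq1+\frac2p\int_{\Phi(t)}^1s^{-n}ds\,,\qquad\frac p2-1\leq\Phi'(t_1)-\Phi'(0)\leq1+\frac4{p^2}\mathcal I(\Phi(t_1))\,.
\]
Hence $\mathcal I(\Phi(t_1))\geq p^3/16$. For $n<2$ this is impossible, because $\mathcal I\leq1/(2-n)$. So $n\geq2$, and $\Phi(t_1)\to0$ as $p\to\infty$.

\emph{The minimum.} By the mean value theorem, $\Phi''\geq p^2/8$ at some point of $[0,t_1]$. Since $\Phi'''\geq-2$, we have $\Phi''\geq p^2/16$ on $[t_1,1]$. Thus $\Phi$ decreases to a minimum $d$ at a time $t_*\leq10/p$, and then increases to a value $\Phi(1)>2$. We have $\tilde w'<0$ on $[0,t_1]$ and $\Phi<1/2$ on $[t_1,t_*]$. So the first positive zero $t_z$ of $\tilde w$ lies in $(t_*,1)$.

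On $[0,t_*]$ we have $\Phi''(t)\geq-3p+\int_0^t\Phi^{-n}$, and in particular $-2p\leq\Phi'\leq0$. Changing variables as before, we get
\[
p+1\geq\Phi'(t_*)-\Phi'(0)\geq-30+\frac1{4p^2}\mathcal I(d)\,.
\]
Therefore $p^3/16\leq\mathcal I(d)\leq8p^3$, which means that
\begin{equation}\label{depth}
d\asymp p^{-\frac3{n-2}}\quad\mbox{if } n>2\,,\qquad\log\frac1d\asymp p^3\quad\mbox{if } n=2\,.
\end{equation}

\emph{The outgoing curvature.} Let $h(s)=\Phi(t_*+d^{(n+1)/3}s)/d$, for those $s$ that correspond to $t\in[0,1]$. Then $h\geq h(0)=1$, $h'(0)=0$, $h''(0)>0$, and
\[
h''=d^{\frac{2n-1}3}\Phi''\,,\qquad h^{-n}-2d^n\leq h'''\leq h^{-n}\,.
\]
At the left endpoint $h''\leq1$. By (\ref{parab}), on any interval where $h''\geq1$ the increase of $h''$ is at most $\int_\R(1+s^2/2)^{-n}ds$. So $h''\leq C$ throughout. It follows that $h\leq C$ for $0\leq s\leq1$, and hence $h''(1)\geq c$. The time corresponding to $s=1$ precedes $t_z$, because $Cd<1/2$. Using $\Phi'''\geq-2$ once more, we obtain
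\[
c\,d^{-\frac{2n-1}3}-2\leq\Phi''(t_z)\leq C\,d^{-\frac{2n-1}3}\,.
\]
Since $|\beta-\Phi''(t_z)|\leq1$, the lemma follows from (\ref{depth}).
\end{proof}

\end{document}
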